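\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EEE}{\mathscr{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vc}[1]{{\boldsymbol #1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[A short proof of localization]{A short proof of localization in Gaussian disordered systems}
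\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bates and Chatterjee proved that the Gibbs measure of a Gaussian disordered system at low temperature is nearly covered by a bounded number of overlap balls. We derive their theorem from one translation of the disorder and a Chernoff bound. The argument also shows that (i) correlations need not be nonnegative; (ii) the overlap threshold can be chosen independently of the permitted error; and (iii) the number of balls is polynomial in the inverse of that error.
\end{abstract}

\maketitle

\section{Introduction}
When a disordered system is cooled, its Gibbs measure tends to gather near a few states favored by the environment. For Gaussian Hamiltonians, integration by parts gives a first indication of this: two independent samples have positive overlap on average. Such an average does not exclude the possibility that a sizable part of the measure remains spread out. Bates and Chatterjee \cite{BC} excluded it, by showing that a bounded list of states suffices for almost every sample to overlap with one of them.

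Their proof runs an Ornstein--Uhlenbeck flow on the environment and then iterates a sequence of random perturbations. The purpose of this note is to replace both stages by a change of variables. We raise the energy of a sampled state by a constant amount, and use the fact that the resulting Gibbs measure still has mass one.

Sections~\ref{model}--\ref{results} contain the setting, the earlier work, and the statements. Examples and remaining questions follow in Sections~\ref{applications} and~\ref{open}.

\subsection{Model and assumptions}\label{model}
We work in the framework of \cite{BC}. For $n\ge1$, let $P_n$ be a probability measure on a Polish space $\Sigma_n$, and let $(H_n(\sigma))_{\sigma\in\Sigma_n}$ be a jointly measurable centered Gaussian field on a probability space $(\Omega,\mathcal F,\P)$. The partition function, free energy, and Gibbs measure are
\[
Z_n(\beta)\coloneqq\int \e^{\beta H_n}\,\dd P_n,\qquad
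F_n(\beta)\coloneqq\frac{\log Z_n(\beta)}{n},\qquad
\dd\mu_n^\beta\coloneqq\frac{\e^{\beta H_n}}{Z_n(\beta)}\,\dd P_n .
\]
The four hypotheses of \cite{BC} are listed below. Our main theorem does not use the third.
\begin{itemize}
\item[(A1)] For each $\beta\in\R$, $F_n(\beta)$ converges almost surely and in $L^1$ to a finite deterministic limit $p(\beta)$.
\item[(A2)] $\Var H_n(\sigma)=n$ for all $\sigma\in\Sigma_n$.
\item[(A3)] $\Cov(H_n(\sigma),H_n(\tau))\ge-n\EEE_n$ for all $\sigma,\tau\in\Sigma_n$, where $0\le\EEE_n\to0$.
\item[(A4)] For each $\sigma\in\Sigma_n$, we have $H_n(\sigma)=\sum_{i\ge1}g_{i,n}\vphi_{i,n}(\sigma)$ in $L^2(\P)$, where the $\vphi_{i,n}$ are measurable functions and $(g_{i,n})_{i\ge1}$ are independent standard normal variables.
\end{itemize}
By (A2), $\E Z_n(\beta)=\e^{\beta^2n/2}$, so $0<Z_n(\beta)<\infty$ almost surely.

\subsection{Notation}\label{notation}
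We drop the index $n$ from $g_{i,n}$ and $\vphi_{i,n}$, and write $\vc g=(g_i)_{i\ge1}$. Brackets $\langle\cdot\rangle$ denote the average over independent samples $\sigma,\sigma^1,\sigma^2,\dots$ from $\mu_n^\beta$. The \emph{overlap} of two states is
\begin{equation}\label{overlap}
\RR(\sigma,\tau)\coloneqq\frac1n\Cov(H_n(\sigma),H_n(\tau))=\frac1n\sum_i\vphi_i(\sigma)\vphi_i(\tau).
\end{equation}
It satisfies $|\RR(\sigma,\tau)|\le1=\RR(\sigma,\sigma)$ by (A2). The associated balls are
\[
\BB(\sigma,\delta)\coloneqq\{\tau\in\Sigma_n:\RR(\sigma,\tau)\ge\delta\}.
\]

As a limit of convex functions, $p$ is convex and has a right derivative $p'_+$. Jensen's inequality gives $\E F_n\ge0$, so $p\ge0=p(0)$, and hence $p'_+\ge0$ on $[0,\infty)$. Therefore, if $\beta\ge0$ satisfies the low temperature condition $p'_+(\beta)<\beta$, then $\beta>0$ and
\begin{equation}\label{kappa}
\kappa\coloneqq1-\frac{p'_+(\beta)}{\beta}\in(0,1].
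\end{equation}

\subsection{Motivation}\label{motivation}
Where $p$ is differentiable, $\kappa$ is the limit of $\E\langle\RR(\sigma^1,\sigma^2)\rangle$; see \cite[Corollary 3.10]{BC}. We will not need this identity, but it shows what has to be done: a statement about the mean overlap must be upgraded to one about a typical state in a typical environment.

For directed polymers in certain bounded environments, Chatterjee \cite{Chatterjee} removed the average over the environment. The general Gaussian result of \cite{BC} came next, and Bates \cite{Bates} used it to find overlap on every macroscopic time interval of a Gaussian polymer. Recently Li, Sun, Wei, and Zhang \cite{LSWZ} proved path localization for polymers throughout the strong disorder phase. Their method is the closest to ours. They weight each path by a negative power of its conditional overlap, study the weighted law of the disorder at each visited site, and obtain incompatible bounds on the weighted mean energy. It covers non-Gaussian environments, which ours does not. We share with it the principle that an isolated state would have too much energy, and also the use of a one-sided energy bound involving only $p'_+$. In the Gaussian setting, we find that an exact identity replaces the weights and the estimates on them, and controls the balls without passing through the conditional overlap.

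That identity, Lemma~\ref{shift}, has a known counterpart in spin glass theory. For limiting Gibbs measures that satisfy the Ghirlanda--Guerra identities \cite{GG}, Panchenko proved an invariance principle \cite[Theorem 1]{PanchenkoRep}, on which he based the proof of ultrametricity \cite{PanchenkoUltra}. Lemma~\ref{shift} is a finite-volume form of its simplest case, with one replica and a linear function of the overlap. Here it is obtained directly, by the familiar device of shifting a Gaussian field along a sampled state, and no Ghirlanda--Guerra identities are involved. The choice of independent Gibbs samples as centers for the balls is taken from \cite[Section 6]{BC}.

\subsection{Results}\label{results}
The main result is the following.

\begin{thm}\label{main}
Assume \textup{(A1)}, \textup{(A2)}, and \textup{(A4)}. Let $\beta\ge0$ satisfy $p'_+(\beta)<\beta$, and fix $\delta\in(0,\kappa)$. Given $\eps>0$, let $k$ be any integer with
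\begin{equation}\label{kchoice}
k>\eps^{-2(1-\delta)/(\kappa-\delta)}.
\end{equation}
Then for all sufficiently large $n$, with $\P$-probability at least $1-\eps$, one can find $\sigma^1,\dots,\sigma^k\in\Sigma_n$ for which
\[
\mu_n^\beta\Big(\bigcup_{j=1}^k\BB(\sigma^j,\delta)\Big)\ge1-\eps.
\]
\end{thm}

Taking $\delta=\kappa/2$ gives the main theorem of Bates and Chatterjee \cite[Theorem 1.3]{BC}. That theorem assumes in addition (A3) and the differentiability of $p$ at $\beta$, and it allows $\delta$ to depend on $\eps$.

Their other two general theorems \cite[Theorems 1.4 and 1.5]{BC} concern the conditional overlap $\RR(\sigma)\coloneqq\int\RR(\sigma,\tau)\,\mu_n^\beta(\dd\tau)$, through the set and the event
\[
\cA_{n,\delta}\coloneqq\{\sigma\in\Sigma_n:\RR(\sigma)\le\delta\},\qquad
B_{n,\delta}\coloneqq\{\langle\RR(\sigma)\rangle\le\delta\}.
\]
These are not needed for Theorem~\ref{main}, but the same estimate yields both with a rate.

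\begin{thm}\label{conditional}
Assume \textup{(A1)--(A4)}, and let $\beta\ge0$ satisfy $p'_+(\beta)<\beta$. Then for every $\delta\in(0,1)$,
\[
\limsup_{n\to\infty}\E\mu_n^\beta(\cA_{n,\delta})\le2\delta^\kappa
\qquad\text{and}\qquad
\limsup_{n\to\infty}\P(B_{n,\delta})\le2\delta^\kappa .
\]
\end{thm}

Theorem~\ref{conditional} answers problem (3) of \cite[Section 1.7]{BC}, which asks for quantitative bounds. Theorem~\ref{main} answers the part of problem (5) that asks to remove (A3) from the main theorem.

After a brief sketch in Section~\ref{sketch}, the complete proof of Theorem~\ref{main} occupies Sections~\ref{prelim} and~\ref{proof_main}. Theorem~\ref{conditional} is proved in Section~\ref{proof_conditional}. Section~\ref{sharp} shows that the threshold $\kappa$ in the first theorem and the exponent $\kappa$ in the second are optimal in this generality.

\subsection{Applications}\label{applications}

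\subsubsection{Spin glasses}
Consider an Ising or spherical mixed spin model with overlap $\RR(\sigma,\tau)=\xi(\sigma\cdot\tau/n)$, where $\xi(q)=\sum_{r\ge2}\beta_r^2q^r$ has radius of convergence greater than $1$ and $\xi(1)=1$. Hypothesis (A1) follows from Gaussian concentration and the convergence of $\E F_n$ \cite{PanchenkoParisi,Chen}. When $p'_+(\beta)<\beta$, Theorem~\ref{main} covers most of the Gibbs measure by boundedly many sets $\{\tau:|\sigma^j\cdot\tau|\ge qn\}$, for any $q\in(0,1)$ with $\xi(q)<\kappa$. Unlike \cite[Theorem 1.6]{BC}, this does not require $\xi\ge0$ on $[-1,1]$, so pure models of odd degree are included.

\subsubsection{Directed polymers}
For a random walk in an i.i.d.\ Gaussian space-time environment, $\RR(\sigma,\tau)$ is the proportion of times at which the paths $\sigma$ and $\tau$ meet. Theorem~\ref{main} says that a typical path meets one of boundedly many favorite paths at least a proportion $\delta$ of the time, for any $\delta<\kappa$. For simple random walk, \cite[Proposition 3.1]{LSWZ} shows that the hypothesis $p'_+(\beta)<\beta$ holds whenever $\beta>0$ and $p(\beta)<\beta^2/2$.

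\subsection{Open problems}\label{open}
We mention two questions from \cite{BC} that our argument does not settle.
\begin{enumerate}
\item Can (A3) be removed from Theorem~\ref{conditional}? Our proof uses it only to compare the overlap with its positive part.
\item For which models can one take $k=1$ in Theorem~\ref{main}, at the price of a smaller $\delta$?
\end{enumerate}

\section{Proof sketch}\label{sketch}
Draw the environment, and then draw $\sigma$ from $\mu_n^\beta$. For a large constant $\lambda$, translate the environment so that $\beta H_n(\cdot)$ becomes $\beta H_n(\cdot)+\lambda\RR(\sigma,\cdot)$. The weight of $\sigma$ is multiplied by $\e^\lambda$, and the partition function by
\begin{equation}\label{Mdef}
M_\lambda(\sigma)\coloneqq\int\e^{\lambda\RR(\sigma,\tau)}\,\mu_n^\beta(\dd\tau).
\end{equation}
If $\BB(\sigma,\delta)$ has very little mass, then $M_\lambda(\sigma)$ is at most about $\e^{\lambda\delta}$, so the Gibbs density at $\sigma$ gains a factor $\e^{\lambda(1-\delta)}$. The Gaussian density of the environment changes by a factor close to $\e^{-\lambda H_n(\sigma)/(\beta n)}$. This is at least about $\e^{-\lambda(1-\kappa)}$, since $H_n(\sigma)/n$ rarely exceeds $p'_+(\beta)$ by much.

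The net gain is $\e^{\lambda(\kappa-\delta)}$. As probabilities cannot exceed $1$, the chance that $\BB(\sigma,\delta)$ had so little mass is at most about $\e^{-\lambda(\kappa-\delta)}$. Thus the ball around a typical state has non-negligible mass, and it will contain one of $k$ independent samples when $k$ is large.

\section{General preliminaries}\label{prelim}
From now on (A1), (A2), and (A4) are in force, $\beta>0$ is fixed, and $M_\lambda$ is defined by \eqref{Mdef}.

\subsection{Translation of the disorder}
We use the Cameron--Martin formula: if $\vc a\in\ell^2$ and $\Phi:\R^\N\to[0,\infty]$ is measurable, then
\begin{equation}\label{CM}
\E\big[\Phi(\vc g+\vc a)\,\e^{-\vc a\cdot\vc g}\big]=\e^{\|\vc a\|^2/2}\,\E\Phi(\vc g).
\end{equation}
(For $\vc a\ne0$, put $\vc u=\vc a/\|\vc a\|$. The standard normal variable $x=\vc u\cdot\vc g$ is independent of $\vc g-x\vc u$. Condition on the latter, and substitute $y=x+\|\vc a\|$ in the integral over $x$.)

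To apply \eqref{CM}, we regard $H_n(\tau)$ as a function of $\vc g$, namely the sum of the series in (A4) where it converges, and $0$ elsewhere. For each $\tau$ the series converges almost surely, since its terms are independent and centered with summable variances. By Fubini's theorem, almost surely it converges for $P_n$-almost every $\tau$, and this convention does not change $\mu_n^\beta$.

\begin{lemma}\label{shift}
For every $n\ge1$ and $\lambda\ge0$,
\[
\E\bigg\langle\frac{\e^{\lambda-\lambda H_n(\sigma)/(\beta n)}}{M_\lambda(\sigma)}\bigg\rangle=\e^{\lambda^2/(2\beta^2n)}.
\]
\end{lemma}

\begin{proof}
Fix $\sigma\in\Sigma_n$. Let $\Phi_\sigma(\vc g)\coloneqq\e^{\beta H_n(\sigma)}/Z_n(\beta)$ and $a_i\coloneqq\lambda\vphi_i(\sigma)/(\beta n)$. Then
\[
\vc a\cdot\vc g=\frac{\lambda H_n(\sigma)}{\beta n}\qquad\text{and}\qquad\|\vc a\|^2=\frac{\lambda^2}{\beta^2n}.
\]
By \eqref{overlap}, replacing $\vc g$ with $\vc g+\vc a$ adds $\lambda\RR(\sigma,\tau)$ to $\beta H_n(\tau)$ wherever the series for $H_n(\tau)$ converges. Almost surely, this multiplies $\e^{\beta H_n(\sigma)}$ by $\e^\lambda$ and $Z_n(\beta)$ by $M_\lambda(\sigma)$. Hence \eqref{CM} reads
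\[
\E\bigg[\Phi_\sigma(\vc g)\,\frac{\e^{\lambda-\lambda H_n(\sigma)/(\beta n)}}{M_\lambda(\sigma)}\bigg]=\e^{\lambda^2/(2\beta^2n)}\,\E\Phi_\sigma(\vc g).
\]
Integrate both sides against $P_n(\dd\sigma)$. The lemma follows from Tonelli's theorem, because $\Phi_\sigma(\vc g)\,P_n(\dd\sigma)$ is the probability measure $\mu_n^\beta(\dd\sigma)$.
\end{proof}

\subsection{Energy of a typical state}
The second ingredient is a standard Chernoff bound. It takes the place of the two-sided concentration of energy in \cite{PanchenkoGG} and \cite[Lemma 3.11]{BC}.

\begin{lemma}\label{energy}
If $b>p'_+(\beta)$, then $\E\mu_n^\beta(H_n>bn)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Choose $t>0$ such that $p(\beta+t)-p(\beta)<tb$. By Markov's inequality,
\[
\mu_n^\beta(H_n>bn)\le\e^{-tbn}\langle\e^{tH_n(\sigma)}\rangle=\e^{n[F_n(\beta+t)-F_n(\beta)-tb]}.
\]
The right side tends to $0$ almost surely by (A1), and the left side is at most $1$. Bounded convergence completes the proof.
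\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof_main}
The two lemmas combine to give the estimate behind both theorems.

\begin{prop}\label{key}
If $p'_+(\beta)<\beta$, then for every $\lambda\ge0$,
\[
\limsup_{n\to\infty}\E\Big\langle\frac1{M_\lambda(\sigma)}\Big\rangle\le\e^{-\kappa\lambda}.
\]
\end{prop}

\begin{proof}
Let $b>p'_+(\beta)$. Since $\RR\ge-1$, we have $1/M_\lambda\le\e^\lambda$. Considering separately the cases $H_n(\sigma)>bn$ and $H_n(\sigma)\le bn$, we get
\[
\frac1{M_\lambda(\sigma)}\le\e^\lambda\one_{\{H_n(\sigma)>bn\}}+\e^{-\lambda(1-b/\beta)}\,\frac{\e^{\lambda-\lambda H_n(\sigma)/(\beta n)}}{M_\lambda(\sigma)}.
\]
Apply $\E\langle\cdot\rangle$ and let $n\to\infty$. The first term on the right tends to $0$ by Lemma~\ref{energy}, and the second to $\e^{-\lambda(1-b/\beta)}$ by Lemma~\ref{shift}. Now let $b\downarrow p'_+(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
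Put $m(\sigma)\coloneqq\mu_n^\beta(\BB(\sigma,\delta))$. If the centers $\sigma^1,\dots,\sigma^k$ are drawn independently from $\mu_n^\beta$, then by the symmetry of $\RR$, the average mass left uncovered is
\[
U_n\coloneqq\Big\langle1-\mu_n^\beta\Big(\bigcup_{j=1}^k\BB(\sigma^j,\delta)\Big)\Big\rangle=\big\langle(1-m(\sigma))^k\big\rangle .
\]
Define $\lambda\ge0$ by $\e^{\lambda(1-\delta)}=k$. The overlap with $\sigma$ is at most $1$ on $\BB(\sigma,\delta)$ and less than $\delta$ elsewhere, so
\[
M_\lambda(\sigma)\le\e^{\lambda\delta}+\e^\lambda m(\sigma)=\e^{\lambda\delta}\big(1+km(\sigma)\big).
\]
Consequently,
\[
(1-m(\sigma))^k\le\e^{-km(\sigma)}\le\frac1{1+km(\sigma)}\le\frac{\e^{\lambda\delta}}{M_\lambda(\sigma)}.
\]
Proposition~\ref{key} and \eqref{kchoice} now give
\[
\limsup_{n\to\infty}\E U_n\le\e^{-\lambda(\kappa-\delta)}=k^{-(\kappa-\delta)/(1-\delta)}<\eps^2 .
\]
By Markov's inequality, $\P(U_n>\eps)\le\eps$ for all large $n$. On the event $\{U_n\le\eps\}$, some choice of centers leaves a mass of at most $\eps$ uncovered.
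\end{proof}

\section{Proof of Theorem~\ref{conditional}}\label{proof_conditional}
Take $\lambda=\log(1/\delta)$. For $x\le1$, convexity gives $\e^{\lambda x}\le1+\e^\lambda\max(x,0)$, and (A3) gives $\max(\RR,0)\le\RR+\EEE_n$. Therefore
\[
M_\lambda(\sigma)\le1+\frac{\RR(\sigma)+\EEE_n}{\delta}.
\]
Write $c_n\coloneqq2+\EEE_n/\delta$, so that $c_n\to2$. For $\sigma\in\cA_{n,\delta}$ we have $M_\lambda(\sigma)\le c_n$, and on the event $B_{n,\delta}$ we have $\langle M_\lambda(\sigma)\rangle\le c_n$. Using Jensen's inequality in the second case, we obtain
\[
\mu_n^\beta(\cA_{n,\delta})\le c_n\Big\langle\frac1{M_\lambda(\sigma)}\Big\rangle
\qquad\text{and}\qquad
\one_{B_{n,\delta}}\le\frac{c_n}{\langle M_\lambda(\sigma)\rangle}\le c_n\Big\langle\frac1{M_\lambda(\sigma)}\Big\rangle .
\]
Take expectations and apply Proposition~\ref{key}, noting that $\e^{-\kappa\lambda}=\delta^\kappa$. \qed

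\section{The threshold and the exponent are optimal}\label{sharp}
Both examples come from the Random Energy Model (REM), in which $P_n$ is uniform on a set of $2^n$ states and $H_n(\sigma)=\sqrt n\,g_\sigma$. With $\beta_{\mathrm c}=\sqrt{2\log2}$, its limiting free energy is $\beta^2/2$ for $0\le\beta\le\beta_{\mathrm c}$ and $\beta\beta_{\mathrm c}-\beta_{\mathrm c}^2/2$ for $\beta>\beta_{\mathrm c}$ \cite[Theorem 9.1.2]{Bovier}.

\subsection{The threshold in Theorem~\ref{main}}
Fix $q\in(0,1)$, and with one more independent standard normal $g_0$, set
\[
H_n(\sigma)=\sqrt{qn}\,g_0+\sqrt{(1-q)n}\,g_\sigma .
\]
Distinct states have overlap $q$. The common term contributes nothing to the limiting free energy, so (A1)--(A4) hold and $p(t)=(1-q)t^2/2$ for $0\le t\sqrt{1-q}\le\beta_{\mathrm c}$. Choose $\beta>0$ with $2\beta\sqrt{1-q}\le\beta_{\mathrm c}$. Then $\kappa=q$, and almost surely
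\[
\frac1n\log\sum_\sigma\mu_n^\beta(\{\sigma\})^2=F_n(2\beta)-2F_n(\beta)-\log2\longrightarrow(1-q)\beta^2-\log2<0 .
\]
Thus the largest atom of $\mu_n^\beta$ tends to $0$. For $\delta>\kappa$ each ball $\BB(\sigma,\delta)$ contains at most one state, so the conclusion of Theorem~\ref{main} fails for every fixed $k$ and $\eps<1$.

\subsection{The exponent in Theorem~\ref{conditional}}
In the REM with $\beta>\beta_{\mathrm c}$, we have $\kappa=1-\beta_{\mathrm c}/\beta$ and $\RR(\sigma)=\mu_n^\beta(\{\sigma\})$. The ranked Gibbs weights converge in law to the Poisson--Dirichlet distribution with parameters $(1-\kappa,0)$ \cite[Theorem 1.2.1]{Talagrand}, and a size-biased pick from this distribution has the $\mathrm{Beta}(\kappa,1-\kappa)$ law \cite{PitmanYor}. Hence for $\delta\in(0,1)$,
\[
\lim_{n\to\infty}\E\mu_n^\beta(\cA_{n,\delta})=\frac{\sin\pi\kappa}{\pi}\int_0^\delta x^{\kappa-1}(1-x)^{-\kappa}\,\dd x\ge\frac{\sin\pi\kappa}{\pi\kappa}\,\delta^\kappa .
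\]
This matches the first bound of Theorem~\ref{conditional} up to a factor depending only on $\kappa$.

\begin{thebibliography}{99}

\bibitem{Bates}
E.~Bates, Full-path localization of directed polymers. \emph{Electron. J. Probab.} 26 (2021), 1--24.

\bibitem{BC}
E.~Bates and S.~Chatterjee, Localization in Gaussian disordered systems at low temperature. \emph{Ann. Probab.} 48 (2020), 2755--2806.

\bibitem{Bovier}
A.~Bovier, \emph{Statistical Mechanics of Disordered Systems}. Cambridge University Press, 2006.

\bibitem{Chatterjee}
S.~Chatterjee, Proof of the path localization conjecture for directed polymers. \emph{Comm. Math. Phys.} 370 (2019), 703--717.

\bibitem{Chen}
W.-K.~Chen, The Aizenman--Sims--Starr scheme and Parisi formula for mixed $p$-spin spherical models. \emph{Electron. J. Probab.} 18 (2013), no.~94.

\bibitem{GG}
S.~Ghirlanda and F.~Guerra, General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. \emph{J. Phys. A} 31 (1998), 9149--9155.

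\bibitem{LSWZ}
Z.~Li, R.~Sun, R.~Wei, and H.~Zhang, Full-path overlap for directed polymers in strong disorder. Preprint (2026), arXiv:2612.47175.

\bibitem{PanchenkoGG}
D.~Panchenko, The Ghirlanda--Guerra identities for mixed $p$-spin model. \emph{C. R. Math. Acad. Sci. Paris} 348 (2010), 189--192.

\bibitem{PanchenkoRep}
D.~Panchenko, A new representation of the Ghirlanda--Guerra identities with applications. Preprint (2011), arXiv:1108.0379.

\bibitem{PanchenkoUltra}
D.~Panchenko, The Parisi ultrametricity conjecture. \emph{Ann. of Math.} 177 (2013), 383--393.

\bibitem{PanchenkoParisi}
D.~Panchenko, The Parisi formula for mixed $p$-spin models. \emph{Ann. Probab.} 42 (2014), 946--958.

\bibitem{PitmanYor}
J.~Pitman and M.~Yor, The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.} 25 (1997), 855--900.

\bibitem{Talagrand}
M.~Talagrand, \emph{Spin Glasses: A Challenge for Mathematicians}. Springer, 2003.

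\end{thebibliography}

\end{document}
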